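# A Zero–One Law for Estimating the Optima of Large Networks via Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each element of a large network, such as an edge or a member of several overlapping sets, is observed independently with probability $p$. We determine which optimal values can be recovered from the sample, for every minimization problem built from finitely many local cost functions. The critical sampling rate is always 0 or 1. If the basic linear program solves the problem, its optimum can be recovered at every rate $p>0$. Otherwise no estimator recovers it at any rate $p<1$. Unless P = NP, the recoverable problems are therefore exactly the polynomial-time ones. The positive result needs no bound on degrees. For example, the fractional covering number of any $N$ overlapping sets can be estimated within $o(N)$ from a vanishing fraction of their elements, however many elements there are. The main new tool is a strong form of the sparsification lemma.

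## I. Introduction

Most measurements of a large network see only a random part of it. The analyst then needs to know whether the characteristic of interest has survived the sampling, and how high the sampling rate must be.

Murai, Ribeiro, Towsley and Wang [1] asked this for the size distribution of disjoint sets, which models in-degrees and flow sizes. For heavy tails they found that the Cramér–Rao bound diverges when fewer than half of the elements are kept. This threshold is now known to be a consequence of unbiasedness, since biased estimators recover the size distribution at every fixed rate [2].

That leaves the broader question behind [1]: which characteristics of a network have a critical rate below which *every* estimator fails? Many important characteristics, such as covers, matchings, cuts and flows, are optimal values. They depend on how the sets overlap and not only on their sizes. We answer the question for all optimal values defined by finitely many local costs, that is, for all finite-valued constraint satisfaction problems.

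### A. General Observations

- *An optimum can either be recovered from 1% of the elements, or it cannot be recovered from 99% of them.*

No problem in the class has a threshold at one half, or at any other intermediate rate. The dividing line is the one that Thapper and Živný [3] found between polynomial-time and NP-hard problems, although our estimators have unlimited computing time.

- *For covering problems, the error is small compared with the number of sets, even when the elements are vastly more numerous.*

In a graph with $N$ nodes and $N^{3/2}$ edges, an error proportional to the number of edges says nothing about a matching. We obtain error $o(N)$ at every density. This is the difficult part of the work.

### B. Outline

Section II illustrates the obstacles, and Section III defines the model. Section IV states the theorems and explains their proofs. Section V applies them to covers and flows. Section VI discusses their scope, and Section VII concludes and reviews related work. Complete proofs are in the Appendices.

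## II. Estimation with Overlapping Sets

View each node of a bipartite graph as the set of its edges, so that every element lies in two sets. The least number of sets covering all elements is the matching number. Two difficulties appear already here.

1. **The optimum of the sample does not determine the optimum of the network.** A perfect matching on $N$ nodes and a balanced complete bipartite graph on $pN$ nodes both give samples with matching number about $pN/2$. Their true matching numbers differ by a factor $1/p$.

2. **The dense and sparse parts interact.** Attach pendant edges to some nodes of a dense graph. The matching number equals the number of these nodes plus the matching number of the subgraph induced on the remaining nodes. For small $p$ most pendant edges are unseen, so we cannot identify that subgraph. It may also contain only a tiny fraction of the dense edges.

For graphs of bounded degree, the first difficulty can be overcome by counting small sampled subgraphs. The second requires a reduction to bounded degree that can be carried out from the sample.

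## III. Model

Fix a finite label set $D$ and a finite family $\Gamma$ of cost functions $f:D^k\to\mathbb Q\cap[0,1]$, with $1\le k\le r$. A *network* $F$ on the nodes $[N]=\{1,\dots,N\}$ is a finite multiset of *elements*. An element $e$ applies a function of $\Gamma$ to a tuple of nodes. Write $V(e)$ for the set of those nodes and $f_e$ for the resulting cost. The optimum is

$$\mathrm{OPT}(F)=\min_{x\in D^N}\sum_{e\in F}f_e(x).$$

Fix any label $\bot\in D$. An element is *waivable* if its cost is zero whenever one of its nodes has label $\bot$. In a covering problem, $\bot$ means that the set is chosen. In a deletion problem, it means that the node is removed.

Let $\mathcal F_N$ consist of the networks on $[N]$ with at most $N$ non-waivable elements and *any number* of waivable ones. It includes all networks with at most $N$ nodes and $N$ elements. On $\mathcal F_N$ we have $0\le\mathrm{OPT}\le N$.

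We represent a distribution on $D$ by its masses on $D\setminus\{\bot\}$, so it is a point of

$$Y=\Big\{y\in[0,1]^{D\setminus\{\bot\}}:\sum_a y(a)\le1\Big\}.$$

The point $0$ represents $\bot$. For $y\in Y^N$, let $\bar f_e(y)$ be the least expected value of $f_e$ over all couplings of the distributions $y_v$, $v\in V(e)$. The *basic linear program* is

$$\mathrm{LP}(F)=\min_{y\in Y^N}\mathrm{cost}(y),\qquad \mathrm{cost}(y)=\sum_{e\in F}\bar f_e(y).$$

It *solves* $\Gamma$ if $\mathrm{LP}=\mathrm{OPT}$ on every network. We use two elementary properties.

- **(P1)** The function $\bar f_e$ is convex, takes values in $[0,1]$, and satisfies $|\bar f_e(y)-\bar f_e(y')|\le\sum_{v\in V(e)}\|y_v-y_v'\|_1$.
- **(P2)** If $e$ is waivable, then $\bar f_e$ is coordinatewise nondecreasing. It vanishes when $y_v=0$ for some $v\in V(e)$.

The first follows by mixing couplings and by changing one marginal at a time. The second holds because changing a label to $\bot$ cannot increase a waivable cost.

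### Sampling

Each element is observed independently with probability $p$. An observed element reveals its cost function and its tuple of nodes.

One sample at rate $p$ yields $s$ independent samples at rate $p'$, where $(1-p')^s=1-p$. To obtain them, give each observed element $s$ independent Bernoulli$(p')$ marks, conditioned on not all being zero.

### Estimation

An estimator $T$ is any function, possibly randomized, of the sample, $N$ and $p$. The minimax mean squared error is

$$\mathrm{MSE}_N(p)=\inf_T\ \sup_{F\in\mathcal F_N}E\left[\left(\frac{T-\mathrm{OPT}(F)}{N}\right)^2\right].$$

## IV. Results

**Theorem IV.1 (zero–one law).** *For every $\Gamma$, exactly one of the following holds.*

1. *The basic linear program solves $\Gamma$. Then $\mathrm{MSE}_N(p)\to0$ for every $p>0$. Moreover, $\mathrm{MSE}_N(p_N)\to0$ for some sequence $p_N\to0$.*
2. *The basic linear program does not solve $\Gamma$. Then $\liminf_N\mathrm{MSE}_N(p)>0$ for every $p<1$. This remains true for networks with at most $N$ elements in total.*

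By [3], computing $\mathrm{OPT}$ takes polynomial time in the first case and is NP-hard in the second. The theorem itself uses no complexity assumption.

Part 1 follows from a statement that holds for every $\Gamma$.

**Theorem IV.2 (the linear program is always recoverable).** *For every $\Gamma$, $p>0$ and $\varepsilon>0$ there are $C,c>0$ such that, for every $N$, some estimator $T$ satisfies*

$$\sup_{F\in\mathcal F_N}P\big[\,|T-\mathrm{LP}(F)|>\varepsilon N\,\big]\le C\exp(-cN).$$

To deduce part 1, clip $T$ to $[0,N]$. For a vanishing rate, let $p$ and $\varepsilon$ tend to zero sufficiently slowly with $N$.

### A. Upper Bound on Estimation Errors

We use one sample to list many sparse convex programs. Each has value at least $\mathrm{LP}(F)$, and one has nearly this value. We estimate all of them from a second sample and report the smallest estimate.

The obstacle is the union bound. For a program whose known constraints have degree $k$, the estimate fails with probability $\exp(-c(k)N)$, where $c(k)$ decays extremely fast. The sparsification lemma [4] supplies $\exp(\delta N)$ programs, but their degree grows as $\delta$ decreases, so it does not give $\delta<c(k)$. We remove this circularity by giving up a small fraction of the nodes.

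An *$r$-graph* is a family of nonempty sets, called edges, each with at most $r$ points. A set is *independent* if it contains no edge. We say that $C$ *refines* $H$ if every edge of $H$ contains an edge of $C$. In that case every $C$-independent set is $H$-independent.

**Lemma IV.3 (strong sparsification).** *Let $r\ge1$, $\eta>0$ and $\varphi:\mathbb N\to(0,\infty)$ be arbitrary. There are integers $k_1,\dots,k_K$ with the following property. For every $n$ and every $r$-graph $H$ on at most $n$ points, there are families $\mathcal C_1,\dots,\mathcal C_K$ of $r$-graphs such that:*

1. *every member of $\mathcal C_i$ refines $H$ and has maximum degree at most $k_i$;*
2. *$|\mathcal C_i|\le\exp(\varphi(k_i)\,n)$;*
3. *every $H$-independent set, after removal of at most $\eta n$ points, is independent in a member of some $\mathcal C_i$.*

Since $\varphi$ is arbitrary, we can choose it smaller than $c(k)$. Appendix A proves the lemma. Appendix B estimates a sparse convex program, using the set size problem of [1] as its basic step. Appendix C combines the two.

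### B. Obtaining the Lower Bound

When the linear program fails, $\Gamma$ can imitate Max-Cut [3]. Take a graph of large girth that is far from bipartite, and replace every edge by a long path of odd length. Two disjoint copies of this graph remain far from bipartite, while its bipartite double cover is bipartite.

After a random renaming of nodes, the two can be distinguished only by observing all the way around a cycle of the underlying graph. For any $p<1$, sufficiently long paths make this unlikely. Appendix D gives the details.

## V. Accuracy of Estimated Covers and Flows

The *fractional covering number* $\tau^*$ of a family of sets is the least total weight that can be put on the sets so that every element of their union receives weight at least 1. For disjoint sets it is the number of nonempty sets, which is the unknown denominator of the average set size in [1].

**Theorem V.1.** *Fix $p,\varepsilon>0$. Each of the following can be estimated within $\varepsilon N$ from a sample at rate $p$, with failure probability exponentially small in $N$:*

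1. *the fractional covering number of any family of $N$ sets, when an observed element reveals the sets containing it;*
2. *the maximum number of node-disjoint paths between two given node sets in any directed graph on $N$ nodes, when arcs are sampled.*

*No bound is assumed on set sizes, overlaps or degrees.*

**Proof.** For part 1, discard the elements lying in more than $2/\varepsilon$ sets. This lowers $\tau^*$ by at most $\varepsilon N/2$, because an extra weight $\varepsilon/2$ on each set covers them all.

Use two labels, with $\bot$ meaning "chosen". Each set costs 1 if chosen. These $N$ non-waivable elements are known, so the estimator can sample them itself. Each remaining element costs 1 if none of its sets is chosen, and is waivable. The linear program is

$$\min_{t\in[0,1]^N}\ \sum_v t_v+\sum_e\Big(1-\sum_{v\in V(e)}t_v\Big)_+ .$$

Its value is $\tau^*$, since any deficit can be moved onto one of the element's sets at no extra cost. Apply Theorem IV.2.

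For part 2, use labels $s,t,\bot$. Every node costs 1 if labeled $\bot$. A source costs 1 if labeled $t$, a sink costs 1 if labeled $s$, and an arc costs 1 if it goes from label $s$ to label $t$. Only the first kind of cost is non-waivable.

If the maximum number of disjoint paths is $\kappa$, Menger's theorem gives a labeling of cost $\kappa$. Conversely, every labeling of a source-to-sink path costs at least 1. Couplings on consecutive arcs can be glued into a joint distribution, so each of the $\kappa$ paths contributes at least 1 to the linear program. Thus $\mathrm{LP}=\kappa$, and Theorem IV.2 applies. ∎

By duality, part 1 gives the fractional matching number of every hypergraph. Either part gives the matching number of every bipartite graph.

## VI. Discussion

### A. Unobserved Sets

As in [1], a set with no observed element may be entirely invisible. Our estimator needs only an upper bound $N$ on the number of sets. It gives the observed sets distinct, uniformly random names in $[N]$. The result has the law of a sample from a randomly renamed network.

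### B. Biased and Bayesian Estimators

Theorem IV.2 is consistent with the Cramér–Rao bounds of [1], because Lemma B.1 introduces a small bias. The impossibility in Theorem IV.1 holds for all estimators. It is a bound on the Bayes risk under an explicit prior, so knowing that prior does not help.

### C. Limits of the Results

The theorems determine what is recoverable, but they do not give practical sample sizes. The constants come from nested recursions and are enormous, and the estimator does not run in polynomial time.

The error is additive, and non-waivable elements count toward $N$. For example, an arc-capacitated minimum $s$–$t$ cut with unit capacities is recovered with error $o(\text{nodes}+\text{arcs})$. We do not know whether $o(\text{nodes}+\mathrm{OPT})$ is possible.

## VII. Conclusions & Related Work

For optimal values defined by local costs, recoverability does not depend on the sampling rate in $(0,1)$. The value of the basic linear program survives sampling at every rate, and the optimum survives exactly when the two always agree.

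Earlier consistency results at low rates concern disjoint sets. They include the estimators of Valiant and Valiant [5] and the sharp bounds for fixed $p$ of Jana, Polyanskiy and Wu [2]. Lemma B.1 is a qualitative form of the analytic continuation used in [2]. Klusowski and Wu [6] use weighted counts of sampled subgraphs to estimate the number of components. Kapralov, Mitrović, Norouzi-Fard and Tardos [7] estimate the matching number of an $m$-edge graph within a constant factor from $m$ random edges, and show that $m^{1-o(1)}$ are needed. Their guarantee is multiplicative, whereas ours is additive. Solving the sampled problem and rescaling works for dense instances [8] and for large capacities [9]. We assume neither.

The closest earlier classification is Yoshida's [10]. He shows that the basic linear program governs what a constant number of adaptive queries can approximate on instances of bounded degree. The same program governs sublinear-space streaming [11]–[13]. Those algorithms choose what to inspect or see every element, and their errors scale with the total number of constraints.

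Several ingredients are borrowed. Turning a local algorithm into an estimator goes back to Parnas and Ron [14]. Graph lifts appear in the lower bounds of [7], [10]. The reduction to cores and constants in Appendix D is standard; see [3]. Lemma IV.3 builds on Impagliazzo, Paturi and Zane [4]. It is related to hypergraph containers [15], and its order of quantifiers is modeled on the strong regularity lemma [16].

## Appendix A. Proof of Lemma IV.3

We use the sparsification lemma [4, Theorem 1], stated for independent sets, which are the complements of hitting sets.

> For every $r$ and $\delta>0$ there is $a(\delta)\ge1$ such that every $r$-graph on at most $n$ points has a list of at most $\exp(\delta n)$ refinements, each with at most $a(\delta)n$ edges, and each of its independent sets is independent in some refinement on the list.

We may assume that $\varphi$ is nonincreasing. Put $\eta_s=\eta(2r^2)^{s-r-1}$ for $1\le s\le r$. The procedure below collects matchings of forbidden sets and counts them with an $r$-digit counter. When a digit overflows, many matchings are traded for one matching of smaller sets.

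**The counter.** We build a tree whose vertices are integer sequences of length at most $r$. A sequence $\nu$ of length less than $r$ has children $(\nu,c)$ for $0\le c<J(\nu)$. The leaves are ordered lexicographically. For a leaf $\lambda=(c_1,\dots,c_r)$, put $k(\lambda)=1+\sum_s c_s$.

At the root, set $J(\varnothing)=\lfloor1/\eta_1\rfloor+1$. Build the rest depth first, always entering the largest unvisited child. Suppose that $\nu$, of length $t$ with $1\le t<r$, is the $i$-th vertex entered. All leaves that come after the descendants of $\nu$ have already been built. Let $\kappa(\nu)$ be the largest value of $k$ on those leaves, or 1 if there are none. Define

$$\delta(\nu)=2^{-i}\varphi(\kappa(\nu)),\qquad J(\nu)=\left\lceil\frac{2a(\delta(\nu))}{\eta_{t+1}}\right\rceil. \tag{1}$$

The tree has finite depth and finite branching, so it is finite. It depends only on $r$, $\eta$ and $\varphi$. The integers $k_i$ are the values $k(\lambda)$, one for each leaf.

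**The procedure.** Fix an $H$-independent set $I$. We maintain $r$ stacks, initially empty. Stack $s$ holds $c_s$ matchings, each consisting of at least $\eta_sn$ disjoint sets of size $s$. We keep two invariants:

- $I$ contains no stored set.
- The stored sets are distinct, and none contains another.

To *push* a matching of $t$-sets, add it to stack $t$ and empty all stacks of larger index. Every choice is made by a fixed rule independent of $I$, except for the choice of refinement below.

In each round, take a maximal matching $M$ among the edges of $H$ that contain no stored set. If $|M|\le\eta n/r$, stop. Otherwise at least $\eta n/r^2$ members of $M$ have the same size, and we push them. Both invariants are preserved.

Suppose that a push makes $c_s=J(\nu)$, where $\nu=(c_1,\dots,c_{s-1})$. Then $s\ge2$, because stack 1 contains at most $n$ singletons. We perform a *carry at $\nu$* as follows. Apply the sparsification lemma with parameter $\delta(\nu)$ to the sets in stack $s$, and choose a refinement $Q$ in which $I$ is independent.

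The stack has at least $J(\nu)\eta_sn$ sets, and by (1), $Q$ has at most $J(\nu)\eta_sn/2$ edges. Hence at least $J(\nu)\eta_sn/2$ sets in the stack properly contain an edge of $Q$. Take a maximal matching among the edges of $Q$ that are proper subsets of sets in the stack. Its union meets all the sets just counted. Each point lies in at most $J(\nu)$ sets of the stack, so this union has at least $\eta_sn/2$ points.

Therefore at least $\eta_sn/(2r^2)=\eta_{s-1}n$ members of the matching have a common size $t<s$. Push them. None is contained in $I$. None contains a set from stacks $1,\dots,t$, since each is a subset of a set from stack $s$. So the invariants hold. If this push causes another overflow, carry again.

After each round, $(c_1,\dots,c_r)$ is a lexicographically later leaf than before. The procedure therefore stops at some leaf $\lambda$. Its output $C$ consists of the stored sets and the singletons of the points covered by the final matching $M$.

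The maximum degree of $C$ is at most $k(\lambda)$, and $C$ refines $H$ because $M$ is maximal. Removing the at most $\eta n$ points of $M$ from $I$ makes it $C$-independent. This proves parts 1 and 3, with one family of outputs for each leaf.

**Counting the outputs.** After a carry at $\nu$, the counter has passed all descendants of $\nu$. So a run ending at $\lambda$ carries at each $\nu$ at most once, and only when $\kappa(\nu)\ge k(\lambda)$. By (1), the sum of $\delta(\nu)$ over its carries is at most $\varphi(k(\lambda))$.

Now imagine choosing each refinement uniformly from its list. Any given run ending at $\lambda$ then has probability at least $\exp(-\varphi(k(\lambda))n)$. There are consequently at most $\exp(\varphi(k(\lambda))n)$ such runs, which proves part 2. ∎

## Appendix B. Estimating a Sparse Convex Program

**Lemma B.1.** *For $p\in(0,1)$, integers $\Delta,\ell\ge1$ and $\xi>0$, there is a bounded function $u$ such that*

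$$\big|E\,u(\mathrm{Bin}(d,p))-\mathbf 1\{d\le\Delta\}\big|\le\xi(1+d)^{-\ell}\qquad\text{for all }d\ge0.$$

**Proof.** Consider the Banach space of sequences $x$ with $(1+d)^\ell x_d\to0$, under the norm $\sup_d(1+d)^\ell|x_d|$. It suffices to show that the sequences $d\mapsto P[\mathrm{Bin}(d,p)=i]$, $i\ge0$, span a dense subspace.

A continuous linear functional is a sequence $a$ with $\sum_d|a_d|(1+d)^{-\ell}<\infty$. Thus $A(z)=\sum_da_dz^d$ is analytic in the unit disk. The value of the functional on the $i$-th sequence is $p^iA^{(i)}(1-p)/i!$. If all these values vanish, then $A=0$. The Hahn–Banach theorem gives density. ∎

A *term* is a convex function of at most $r$ of the variables $y_1,\dots,y_N\in Y$, together with the list of those variables. For a multiset $G$ of terms, let $\mathrm{val}(G)$ be the minimum of their sum, and let $d_v$ be the number of terms containing variable $v$. The truncation $G^{\le\Delta}$ keeps the terms all of whose variables have $d_v\le\Delta$. Copies of a term are treated as distinct.

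**Lemma B.2.** *Given $Y,r,R,L,\Delta,p,\varepsilon$, there is $c>0$ with the following property. Suppose that $G$ has at most $RN$ terms, each bounded in absolute value by $L$ and $L$-Lipschitz in the Euclidean norm. Then $\mathrm{val}(G^{\le\Delta})$ can be estimated within $\varepsilon N$ from a sample of $G$ at rate $p$, with failure probability at most $2\exp(-cN)$.*

**Proof.** We may assume $p<1$.

*A local approximation.* Let $X$ be a collection of terms with degrees at most $\Delta$. Run $t$ steps of projected subgradient descent on their sum, starting at 0, with step size $1/(\Delta L\sqrt t)$. Use a fixed rule to select a subgradient of norm at most $L$ for each term. Let $\Psi(X)$ be the objective value at the average iterate.

Subgradients of the sum have norm at most $\Delta L\sqrt N$, and a minimizer has norm at most $\sqrt N$. The standard convergence bound gives

$$|\Psi(X)-\mathrm{val}(X)|\le\Delta LN/\sqrt t\le\varepsilon N/3$$

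for a suitable constant $t$.

Call two terms adjacent if they share a variable. Projection acts separately on each variable, so the contribution of a term $g$ to $\Psi(X)$ depends only on the terms within distance $t$ of $g$. There are at most $\ell=(r\Delta+1)^t$ of them. Put

$$w(X)=\sum_{X'\subseteq X}(-1)^{|X\setminus X'|}\Psi(X').$$

If $X$ contains a term $h$ at distance greater than $t$ from $g$, then the contributions of $g$ cancel in pairs on adding or removing $h$. So $w(X)=0$ unless $X$ is connected and $|X|\le\ell$. In all cases $|w(X)|\le2^\ell\ell L$. Möbius inversion gives

$$\Psi(G^{\le\Delta})=\sum_Xw(X)\prod_{v\in V(X)}\mathbf 1\{d_v\le\Delta\}. \tag{2}$$

Here $X$ ranges over the connected subsets of $G$ with at most $\ell$ terms and internal degrees at most $\Delta$, and $V(X)$ is the set of their variables.

*The estimator.* Split the sample into independent samples $S_0,\dots,S_{r\ell}$ at a rate $p'>0$. Let $d_v^i$ be the degree of $v$ in $S_i$. Take $u$ from Lemma B.1 with parameters $p',\Delta,\ell$ and $\xi\le1$. List $V(X)$ in increasing order as $v_1,v_2,\dots$, and set

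$$T=\sum_{X\subseteq S_0}\frac{w(X)}{(p')^{|X|}}\prod_{i=1}^{|V(X)|}\mathbf 1\{d^0_{v_i}\le\Delta\}\,u(d^i_{v_i}),$$

with $X$ restricted as in (2).

*Bias.* The summand for $X$ has expectation

$$w(X)\,\pi_X\prod_{v\in V(X)}E\,u(\mathrm{Bin}(d_v,p')),$$

where $0\le\pi_X\le1$, and $\pi_X=1$ if all $d_v\le\Delta$. If $V(X)$ is empty, there is no bias. Otherwise let $d$ be the largest $d_v$ on $V(X)$.

If $d\le\Delta$, the coefficient of $w(X)$ differs from the one in (2) by at most $2^{r\ell}\xi$. If $d>\Delta$, it differs by at most $2^{r\ell}\xi(1+d)^{-\ell}$. In both cases the difference is at most $2^{r\ell}(1+\Delta)^\ell\xi(1+d)^{-\ell}$.

A variable $v$ has the largest degree in at most $\ell(r\ell d_v)^\ell$ sets $X$, as one sees by adding adjacent terms one at a time. The total bias is therefore at most $C\xi N$, with $C$ independent of $\xi$. Choose $\xi$ so that this is at most $\varepsilon N/3$.

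*Concentration.* Changing the sample memberships of one term $g$ affects only the summands with $X=\{g\}$ or $V(X)\cap V(g)\ne\varnothing$. A nonzero summand has all its $S_0$-degrees at most $\Delta$. So at most $1+r\ell(r\ell\Delta)^\ell$ of the affected summands are nonzero, both before and after the change. Each is bounded by a constant. McDiarmid's inequality, applied to the at most $RN$ independent membership vectors, gives $P[|T-ET|>\varepsilon N/3]\le2\exp(-cN)$. ∎

## Appendix C. Proof of Theorem IV.2

Assume $p,\varepsilon<1$. We obtain error $7\varepsilon N$, which suffices. Split the sample into independent samples $S$ and $S'$ at rate $p'$.

### A. Constants

Let $\Sigma$ be the set of points of $Y$ whose coordinates are multiples of $\varepsilon/(r|D|)$, and let $\sigma=|\Sigma|$. A vector $y$ *violates* an element $e$ if $e$ is waivable and $\bar f_e(y)>0$. Since $\Gamma$ and $\Sigma$ are finite, there is $c_0>0$ such that every violation by a vector in $\Sigma^N$ costs at least $c_0$. Put

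$$A=r(1+2/c_0),\qquad j_{\max}=\lceil A/\varepsilon\rceil.$$

We define integers $1=\Delta_1<\dots<\Delta_{j_{\max}+1}$ recursively. Given $\Delta_j$, let

$$r_j=r(\Delta_j+1),\qquad B_j=\frac{2(\Delta_j+A)+8\log(2\sigma)}{p'}.$$

For each $k\ge1$, let

$$b=\sigma kr_j,\quad R=1+B_j\sigma^{r(b+1)}+r(rb)^r,\quad \Delta^*=\left\lceil\frac{rR\Delta_j}{\varepsilon}\right\rceil,\quad\Lambda=r|D|\Delta^*. \tag{3}$$

Let $c(j,k)$ be the constant of Lemma B.2 for $R$, $L=2r|D|\Lambda$, $\Delta^*$, $p'$ and $\varepsilon$.

Apply Lemma IV.3 with rank $r_j$, $\eta=\varepsilon/(\sigma\Delta_j)$ and $\varphi(k)=c(j,k)/(4\sigma)$. It gives a finite list of degrees $k_{j,i}$. Finally, choose $\Delta_{j+1}>\max(\Delta_j,A)$ so large that $\beta=A/\Delta_{j+1}$ satisfies

$$\beta\log(3\sigma/\beta)\le\min_i c(j,k_{j,i})/4. \tag{4}$$

None of these constants depends on $N$ or $F$.

### B. Certificates

Choose $j\le j_{\max}$, a set $Z$ of at most $AN/\Delta_{j+1}$ *frozen* nodes, and values $z\in\Sigma^Z$. We require that $z$ violate at most $AN$ of the elements of $S$ whose nodes all lie in $Z$. Nodes outside $Z$ are *free*.

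An *assignment* is a vector $y\in\Sigma^N$ that equals $z$ on $Z$. Encode it by

$$I(y)=\{(v,y_v):v\text{ free},\ y_v\ne0\},$$

a subset of a ground set with at most $\sigma N$ points.

Let $H$ consist of the sets $I(y)$ of size at most $r_j$ for which $y$ violates more than $\Delta_j$ elements of $S$ containing a common free node. These sets are nonempty by (P2).

If $I(y)$ is $H$-independent, then $y$ violates at most $\Delta_j$ elements of $S$ at each free node. Otherwise we could keep the values on $\Delta_j+1$ such elements, set the other free nodes to 0, and obtain an edge of $H$ inside $I(y)$. Therefore

$$I(y)\text{ is }H\text{-independent}\ \Longrightarrow\ y\text{ violates at most }(\Delta_j+A)N\text{ elements of }S. \tag{5}$$

Apply Lemma IV.3 to $H$ with $n=\sigma N$. A *certificate* is a tuple $\theta=(j,Z,z,i,C)$ with $C\in\mathcal C_i$. Its constants are those of (3) with $k=k_{j,i}$. The set of certificates depends only on $S$. By (4) and the choice of $\varphi$,

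$$\#\{\text{certificates with given }j,i\}\le\exp\big(c(j,k_{j,i})N/2\big). \tag{6}$$

Fix a certificate. An assignment is *allowed* if $I(y)$ is $C$-independent. Setting free nodes to 0 preserves this property. Two distinct free nodes are *neighbors* if they occur in a common edge of $C$, so each node has at most $b$ neighbors. An element is *relevant* if it is non-waivable or if some allowed assignment violates it.

Define a multiset $G_\theta$ of terms in the free variables as follows.

- For each relevant $e\in F$, include $\bar f_e-\mathbf 1\{e\text{ is non-waivable}\}$, with the frozen values substituted.
- For each nonempty set $W$ of at most $r$ free nodes that is connected under the neighbor relation, include the *penalty* $\Lambda\,\mathrm{dist}_1(y_W,P_W)$. Here $P_W$ is the convex hull of the restrictions to $W$ of allowed assignments, and $\mathrm{dist}_1$ is the $\ell_1$ distance.

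These terms satisfy the bounds of Lemma B.2 with the chosen $L$. Call a free node *heavy* if it lies in more than $\Delta^*$ terms. With $m_0$ the number of non-waivable elements of $F$, put

$$U_\theta=m_0+\mathrm{val}\big(G_\theta^{\le\Delta^*}\big).$$

Thus $U_\theta$ is the minimum total of the retained costs and penalties, plus 1 for each non-waivable element containing a heavy node.

### C. Every certificate gives an upper bound

**Lemma C.1.** *Every certificate satisfies $U_\theta\ge\mathrm{LP}(F)$.*

**Proof.** Let $y$ attain the minimum in $U_\theta$. For a free node $v$, let $\tau_v$ be the sum of $\mathrm{dist}_1(y_W,P_W)$ over the retained penalties with $v\in W$. Define $y'$ to be $z$ on $Z$ and 0 on the heavy nodes. At every other node, subtract $\tau_v$ from each coordinate of $y_v$ and take positive parts. We bound $\mathrm{cost}(y')$ by considering three kinds of elements.

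An element containing a heavy node costs 0 if it is waivable and at most 1 otherwise.

Next consider relevant elements without heavy nodes. By (P2), the cost of a waivable one does not increase from $y$ to $y'$. By (P1), the non-waivable ones increase in total by at most

$$|D|\Delta^*\sum_v\tau_v\le\Lambda\sum_{W\text{ retained}}\mathrm{dist}_1(y_W,P_W).$$

The penalties pay for this increase.

Finally, let $e$ be irrelevant and without heavy nodes. Split its free nodes into the connected components $W_1,\dots,W_s$ that they induce under the neighbor relation. Their penalties are retained. Let $x_{W_h}\in P_{W_h}$ be nearest to $y_{W_h}$. Combine these points into a vector $x$ that equals $z$ on $Z$ and 0 elsewhere. Then $y'\le x$ coordinatewise on $V(e)$.

Any choice of allowed patterns on $W_1,\dots,W_s$, extended in the same way, is an allowed assignment, because no edge of $C$ meets two of the components. So $x$ is a convex combination of allowed assignments. None of them violates $e$. Convexity gives $\bar f_e(x)=0$, and (P2) gives $\bar f_e(y')=0$.

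Hence $\mathrm{cost}(y')\le U_\theta$. ∎

### D. Every certificate is sparse

**Lemma C.2.** *With probability at least $1-2^{-N}$ over $S$, every certificate satisfies $|G_\theta|\le RN$.*

**Proof.** Suppose that $y\in\Sigma^N$ violates $M$ elements of $F$. By the Chernoff bound, it violates fewer than $p'M/2$ elements of $S$ with probability at most $\exp(-p'M/8)$. Take a union bound over the at most $\sigma^N$ vectors with $M\ge8N\log(2\sigma)/p'$. Outside an event of probability $2^{-N}$, (5) then shows that every allowed assignment of every certificate violates at most $B_jN$ elements of $F$.

Fix a certificate and produce a random allowed assignment as follows. Draw the free values independently and uniformly from $\Sigma$. Then reset to 0 every node occurring in an edge of $C$ that is contained in the encoding of the draw.

Let $e$ be relevant and waivable, and let $y$ be an allowed assignment violating it. With probability at least $\sigma^{-r(b+1)}$, the draw agrees with $y$ on the free nodes of $e$ and is 0 on all their other neighbors. In that event no node of $e$ is reset, since an edge of $C$ causing a reset would lie inside $I(y)$. So $e$ is violated.

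Taking expectations shows that there are at most $B_j\sigma^{r(b+1)}N$ relevant waivable elements. There are also at most $N$ non-waivable elements and at most $r(rb)^rN$ penalties. ∎

### E. One certificate is nearly tight

**Lemma C.3.** *For every outcome of $S$, some certificate satisfies $U_\theta\le\mathrm{LP}(F)+5\varepsilon N$.*

**Proof.** Round an optimal solution down coordinatewise to $y^0\in\Sigma^N$. By (P1) and (P2),

$$\mathrm{cost}(y^0)\le\mathrm{LP}(F)+\varepsilon N\le2N.$$

So $y^0$ violates at most $2N/c_0$ elements. Define the *load* of a node as the number of elements containing it that are non-waivable or violated by $y^0$. The total load is at most $AN$.

For some $j\le j_{\max}$, the nodes with load in $(\Delta_j,\Delta_{j+1}]$ have total load at most $\varepsilon N$. Call them *medium*. Set them to 0, obtaining $y^1$. This raises the cost by at most $\varepsilon N$. Let $Z$ be the set of nodes with load greater than $\Delta_{j+1}$, and let $z=y^0_Z$. The triple $(j,Z,z)$ meets the requirements of part B.

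The set $I(y^1)$ is $H$-independent. Indeed, suppose that it contains an edge $I(y)$ of $H$. Then $y\le y^1\le y^0$, so by (P2) the common free node of the violated elements has load greater than $\Delta_j$. That node is medium, so its value in $y$ is 0. This contradicts (P2).

By Lemma IV.3, there is a certificate for which $y^1$ becomes an allowed assignment $y^2$ after at most $\varepsilon N/\Delta_j$ further free nodes are set to 0. These nodes have load at most $\Delta_j$. Hence $\mathrm{cost}(y^2)\le\mathrm{LP}(F)+3\varepsilon N$, and all penalties vanish at $y^2$.

It remains to count the non-waivable elements that contain a heavy node. When $|G_\theta|\le RN$, there are at most $rRN/\Delta^*\le\varepsilon N/\Delta_j$ heavy nodes. Those that are not medium lie in at most $\varepsilon N$ non-waivable elements, and so do the medium nodes. Evaluating at $y^2$ gives $U_\theta\le\mathrm{LP}(F)+5\varepsilon N$.

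This last count uses the size bound of Lemma C.2. Accordingly, "every outcome" in the statement refers to the outcomes in the event of Lemma C.2, and these are the only ones used below. ∎

### F. The estimator

Condition on an outcome of $S$ in the event of Lemma C.2. For each certificate, the estimator can decide which elements of $S'$ are relevant and form their terms. It knows the penalties and samples them itself at rate $p'$. It thus holds a sample of $G_\theta$ at rate $p'$, and Lemma B.2 gives an estimate $T_\theta$ of $\mathrm{val}(G_\theta^{\le\Delta^*})$.

By (6), the probability that any of these estimates errs by more than $\varepsilon N$ is at most

$$\sum_{j,i}2\exp\big(-c(j,k_{j,i})N/2\big).$$

The number of summands does not depend on $N$.

Let $\hat m_0$ be the number of non-waivable elements of $S'$, divided by $p'$. By Hoeffding's inequality, $|\hat m_0-m_0|\le\varepsilon N$ except with exponentially small probability. Output

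$$T=\hat m_0+\min_\theta T_\theta .$$

Lemmas C.1 and C.3 give $|T-\mathrm{LP}(F)|\le7\varepsilon N$ outside an event of probability at most $C\exp(-cN)$. ∎

## Appendix D. Proof of Theorem IV.1, Part 2

A *unary fractional polymorphism* of $\Gamma$ is a probability distribution $\omega$ on maps $g:D\to D$ such that

$$\sum_g\omega(g)f(g(x))\le f(x)\qquad\text{for all }f\in\Gamma\text{ and all tuples }x. \tag{7}$$

The family $\Gamma$ is a *core* if every such $\omega$ is supported on permutations. We use three published results.

- **Thapper–Živný [3].** Suppose that $\Gamma$ is a core not solved by the basic linear program. Then there is a finite network $Q$ with two terminal nodes, in which some arguments may be fixed to constant labels, with the following property. The minimum cost $h(x,x')$ given terminal labels $x,x'$ is minimized exactly at two pairs $(a,a')$ and $(a',a)$, where $a\ne a'$.
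- **Tucker [17].** For every rational matrix $M$ there are rational vectors $w,\omega\ge0$ with $M\omega\le0$, $M^{\mathsf T}w\ge0$ and $\omega+M^{\mathsf T}w>0$.
- **Lubotzky–Phillips–Sarnak [18].** For each prime $q\equiv1\pmod{20}$ there is a 6-regular graph $X_q$ on $n=q(q^2-1)/2$ vertices with girth at least $2\log_5q$ and least eigenvalue at least $-2\sqrt5$.

The eigenvalue bound limits every cut of $X_q$ to $(6+2\sqrt5)n/4$ of its $3n$ edges. So at least $n/3$ edges are uncut.

**Reduction to a core.** Suppose that (7) holds and $\omega(g)>0$. The image under $g$ of an optimal labeling is optimal, since every image costs at least the optimum and their average costs at most the optimum. The same holds for the linear program. Thus restricting the labels to $g(D)$ changes neither $\mathrm{OPT}$ nor $\mathrm{LP}$. Repeating this, we may assume that $\Gamma$ is a core.

**Simulating constant labels.** Apply Tucker's theorem to the matrix with rows $(f,x)$, columns $g:D\to D$, and entries $f(g(x))-f(x)$. The identity column is zero, so $\omega\ne0$. Normalize $\omega$ to satisfy (7), and scale $w$ to be integral.

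Let $P$ be the network on nodes $z_a$, $a\in D$, with $w(f,x)$ copies of $f$ applied to $(z_{x_1},z_{x_2},\dots)$. The labeling $z_a\mapsto g(a)$ costs $(M^{\mathsf T}w)_g$ more than the identity labeling. So the identity is optimal, and every optimal $g$ lies in the support of $\omega$ and is a permutation.

These permutations preserve every $f\in\Gamma$. Otherwise, take a tuple $x$ of least cost among those whose cost is changed by some $g$ in the support. Every such $g$ permutes the tuples of smaller cost, so $f(g(x))\ge f(x)$ for all of them. Then (7) forces equality, a contradiction.

Given an oriented graph $K$, place a copy of $Q$ on each edge, with its own auxiliary nodes. Replace each constant $a$ by the shared node $z_a$, and add $C_0|E(K)|$ copies of $P$. For a large constant $C_0$, every optimal labeling is optimal on $P$. After applying the inverse permutation, it is the identity there. The optimum of the resulting network is therefore

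$$C_0|E(K)|\,\mathrm{OPT}(P)+\min_x\sum_{uv\in E(K)}h(x_u,x_v). \tag{8}$$

**Two priors.** Fix $p<1$, and put $\rho=1-(1-p)^{2|Q|}<1$, where $|Q|$ is the number of elements of $Q$. Choose an odd $\ell$ with $6\rho^\ell\le1/25$. Let $B$ be $X_q$ with every edge replaced by a path of length $\ell$, oriented arbitrarily. Every cut of $B$ leaves at least $n/3$ edges uncut.

Draw independent uniform bits $\beta_v$ for the vertices of $B$. For $s\in\{0,1\}$, the graph $K_s$ has vertex set $V(B)\times\{0,1\}$. Above each edge $uv$ it has two edges, indexed by $i\in\{0,1\}$:

$$(u,i)\to(v,\ i\oplus\beta_u\oplus\beta_v\oplus s).$$

Let $F_s$ be the corresponding network, with auxiliary nodes named by $uv$, $i$ and their position in $Q$.

The graph $K_0$ is isomorphic to two copies of $B$, while $K_1$ is bipartite. Let $\gamma>0$ be the gap between the two smallest distinct values of $h$. On $K_1$ every edge can attain the minimum of $h$. On $K_0$ at least $2n/3$ edges fail to attain it. By (8), the two optima are nonrandom and

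$$\mathrm{OPT}(F_0)-\mathrm{OPT}(F_1)\ge2\gamma n/3. \tag{9}$$

**The samples are indistinguishable.** Call an edge of $B$ *visible* if some element of its two copies of $Q$ is observed. Edges are visible independently with probability $\rho$, and independently of $\beta$.

Given which elements are observed, the sample depends on $s$ and $\beta$ only through the bits $\beta_u\oplus\beta_v\oplus s$ on the visible edges. If those edges form a forest, the bits are independent and uniform for both values of $s$.

The graph $X_q$ has at most $n6^j$ cycles of length $j$. The total variation distance between the two sample laws is therefore at most

$$\sum_{j\ge2\log_5q}n(6\rho^\ell)^j\le2nq^{-4}\le1/q.$$

By (9), every estimator has expected absolute error at least $(1-1/q)\gamma n/3$ under the equal mixture of the two priors.

Each $F_s$ has at most $C_1n$ nodes and at most $C_1n$ elements, where $C_1$ depends only on $\Gamma$ and $p$. For all large $N$, the prime number theorem for arithmetic progressions gives a choice of $q$ with $N/2\le C_1n\le N$. Adding isolated nodes puts $F_s$ in $\mathcal F_N$. Jensen's inequality now gives

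$$\liminf_{N\to\infty}\mathrm{MSE}_N(p)\ge\left(\frac{\gamma}{6C_1}\right)^2>0.\qquad∎$$
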